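\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\bir}{\dashrightarrow}

\title{K\"ahler 3-folds with Infinitely Many Minimal Models}
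\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that finiteness of minimal models fails for compact K\"ahler manifolds. For all $n\geq 3$ and $1\leq\kappa\leq n-2$ we construct a compact K\"ahler $n$-fold of Kodaira dimension $\kappa$ with infinitely many pairwise non-isomorphic smooth good minimal models. In dimension $3$ we determine every minimal model of our examples. We deduce that the relative cone conjecture fails in the K\"ahler category, that strongly $\Q$-factorial K\"ahler minimal models need not be connected by flops, and that the number of minimal models of a smooth projective $3$-fold is not bounded by its diffeomorphism type.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In this article we study how many minimal models a compact K\"ahler manifold can have. The existence part of the minimal model program has been carried over from projective to K\"ahler geometry: first for $3$-folds (see \cite{HP16}, \cite{CHP16}, \cite{DH20}), then for generalized pairs on $3$-folds by Das, Hacon and Y\'a\~nez \cite{DHY23}, and recently in every dimension (see \cite{HX26}, \cite{HW26}). It remains to understand how far the output of the program is from being unique. For projective varieties this is governed by two principles:
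\begin{enumerate}
\item Any two minimal models are connected by flops (see \cite{Kol89}, \cite{Kaw08}).
\item Conjecturally, there are only finitely many minimal models up to isomorphism (see \cite[Conjecture 12.3.6]{Mat02}).
\end{enumerate}
The second principle is a theorem for varieties of general type \cite{BCHM10}, and Kawamata proved it for all projective $3$-folds of positive Kodaira dimension \cite{Kaw97}.

Extending these principles to K\"ahler varieties is one of the motivations of \cite{DHY23}, where finiteness is proved for generalized klt $3$-fold pairs with big adjoint class. When the boundary and the nef part are zero, bigness forces the variety to be projective, so the question for non-projective manifolds was left open. The results of Amerik and Verbitsky on the cone conjecture for hyperk\"ahler manifolds \cite{AV17} do not require projectivity, and suggest a positive answer. We show that the answer is negative, even in the range covered by Kawamata's theorem.

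\begin{theorem}\label{t-main}
Let $n\geq 3$ and $1\leq\kappa\leq n-2$. Then there are infinitely many compact K\"ahler manifolds of dimension $n$ and Kodaira dimension $\kappa$, with base point free canonical bundle, which are bimeromorphic to each other and pairwise non-isomorphic. If $\kappa=1$, they can be chosen simply connected.
\end{theorem}

In dimension $3$ we obtain a complete description of our examples. Let $E\to\PP^1$ be a very general elliptic K3 surface with a section, and let $\Sh$ be its analytic Tate--Shafarevich group. This group is a quotient of $\C$ by a finitely generated subgroup, and each $a\in\Sh$ defines an elliptic K3 surface $E_a\to\PP^1$. For $t=(t_1,t_2)\in\Sh^2$ the fiber product
\[
Y_t:=E_{t_1}\times_{\PP^1}E_{t_2}
\]
has $24$ nodes. The normalized graph of the difference map $Y_t\bir E_{t_1-t_2}$ is a small resolution $\nu:X_t\to Y_t$. Let $G\subset\GL_2(\Z)$ be the symmetry group of the hexagon with vertices $\pm(1,0)$, $\pm(0,1)$, $\pm(1,1)$. It has order $12$.

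\begin{theorem}\label{t-3fold}
The $X_t$ are simply connected compact K\"ahler $3$-folds of Kodaira dimension $1$ with base point free canonical bundle, and they are the fibers of a smooth proper family over $\C^2$. Moreover:
\begin{enumerate}
\item The terminal compact K\"ahler $3$-folds with nef canonical class which are bimeromorphic to $X_t$ are exactly the $X_s$ and the $Y_s$ with $s\in\GL_2(\Z)\cdot t$.
\item The isomorphism classes of smooth minimal models of $X_t$ correspond bijectively to the $G$-orbits in $\GL_2(\Z)\cdot t$.
\item $X_t$ has finitely many minimal models up to isomorphism if and only if it is projective. This happens only over a countable dense subset of $\C^2$.
\end{enumerate}
\end{theorem}

The expected reason for finiteness is the relative cone conjecture \cite[Conjecture 1.12]{Kaw97}. Applied to the Iitaka fibration, it predicts that the birational automorphism group has finitely many orbits on the chambers of the movable cone, that is, on the marked minimal models. Its K\"ahler analog, in which divisor classes are replaced by $(1,1)$ classes, is false.

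\begin{corollary}\label{c-cone}
If $t_1,t_2\in\Sh$ are linearly independent over $\Z$, then $X_t$ has infinitely many marked minimal models, and its only bimeromorphic self-map is the identity.
\end{corollary}

The same examples show that the first principle also fails for the notion of $\Q$-factoriality currently used in the K\"ahler minimal model program.

\begin{theorem}\label{t-flop}
Let $t_1,t_2\in\Sh$ be linearly independent over $\Z$. Then $X_t$ and $Y_t$ are both strongly $\Q$-factorial good minimal models, and $\nu:X_t\to Y_t$ is a small bimeromorphic morphism which is not projective. No flip, flop or inverse flip starts or ends at $Y_t$. In particular, $X_t$ and $Y_t$ are not connected by a sequence of such maps.
\end{theorem}

Thus \cite[Theorem 1.4 and Lemma 2.15]{DHY23}, and the bimeromorphic case of \cite[Corollary 4.2]{CH24}, need stronger hypotheses than those stated. We explain the source of the problem in Remark \ref{r-factorial}.

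Our computation also has a consequence for projective varieties. The number of minimal models of a smooth projective $3$-fold of general type is bounded in terms of its Betti numbers \cite{MST20}. No topological bound exists in Kodaira dimension $1$.

\begin{theorem}\label{t-count}
There are pairwise diffeomorphic, simply connected, smooth projective $3$-folds $X^{(N)}$ of Kodaira dimension $1$, indexed by $N\geq 3$, such that $X^{(N)}$ has exactly
\[
\frac{N^3}{6}\prod_{p\mid N}\left(1-\frac1{p^2}\right)
\]
minimal models up to isomorphism. Here $p$ runs over the primes dividing $N$.
\end{theorem}

The idea of the proof is as follows. The group $\GL_g(\Z)$ acts birationally on the $g$-fold fiber power of $E$. This produces infinitely many marked minimal models, and at the same time identifies them with each other. Twisting by $t\in\Sh^g$ changes nothing locally over $\PP^1$, so all of these models survive. They remain K\"ahler because each one is finite over a product of K3 surfaces. However, $\gamma\in\GL_g(\Z)$ now carries the twist by $t$ to the twist by $\gamma t$. Algebraic twists are torsion and have finite orbits, while all other twists have infinite orbits.

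The ingredients are classical. Analytic twists of elliptic surfaces are due to Kodaira \cite{Kod63}; see \cite{Kol25} for twists of abelian fiber spaces. Resolutions of fiber powers of elliptic surfaces go back to Deligne \cite{Del71}, and the toric description of their singular fibers to Mumford \cite{Mum72}. Small resolutions of fiber products of elliptic surfaces were studied by Schoen \cite{Sch88}, and Namikawa \cite{Nam91} counted the minimal models of a general fiber product of rational elliptic surfaces. The obstruction behind Theorem \ref{t-flop} is closely related to the obstruction to a universal sheaf on an elliptic fibration, see \cite{Cal00}.

We do not settle the projective finiteness conjecture or the projective cone conjecture, and we do not address K\"ahler manifolds of Kodaira dimension $0$ or $n-1$.

Section \ref{s-prelim} collects the facts that we need about minimal models and elliptic K3 surfaces. In Section \ref{s-twist} we construct the examples in all dimensions, determine the bimeromorphic maps between them, and prove Theorem \ref{t-main} and Corollary \ref{c-cone}. Section \ref{s-3fold} treats $3$-folds: Theorems \ref{t-3fold} and \ref{t-count} are proved in Subsection \ref{ss-class}, and Theorem \ref{t-flop} in Subsection \ref{ss-flop}.

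\section{Preliminaries}\label{s-prelim}
All varieties are complex analytic, and a \emph{curve} in a variety is compact and irreducible. A bimeromorphic map is \emph{small} if it is an isomorphism in codimension $1$. If $X\to\PP^1$ is a morphism and $V\subset\PP^1$ is open, we write $X|_V$ for the inverse image of $V$. A curve in $X$ is \emph{vertical} if it lies in a fiber.

\subsection{Minimal Models}
We use the notions of $\Q$-factoriality of \cite[Definition 2.1]{DHY23}.

\begin{definition}
A normal compact variety $Y$ is \emph{$\Q$-factorial} if its prime Weil divisors and its canonical sheaf are $\Q$-Cartier. It is \emph{strongly $\Q$-factorial} if every reflexive sheaf of rank $1$ has a positive reflexive power which is invertible.

A \emph{minimal model} of a compact K\"ahler manifold $X$ is a $\Q$-factorial terminal compact K\"ahler variety $Y$, bimeromorphic to $X$, such that $K_Y$ is nef. It is \emph{good} if $K_Y$ is semiample, and \emph{marked} if a bimeromorphic map $X\bir Y$ is part of the data.
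\end{definition}

All of our results hold unchanged if minimal models are required to be strongly $\Q$-factorial. About flips, flops and inverse flips we only use that each is given by a diagram $Y\to Z\leftarrow Y'$ of small bimeromorphic morphisms of normal compact varieties, neither of which is an isomorphism.

By Hironaka's Chow lemma, two bimeromorphic compact varieties have a common resolution which is projective over both. We always choose common resolutions in this way. We will use the rigidity lemma \cite[Lemma 4.1.13]{BS95} and the following standard facts.

\begin{lemma}\label{l-std}
Let $X$ and $Y$ be normal compact varieties.
\begin{enumerate}
\item Let $v:W\to Y$ be a resolution and $F$ a $v$-exceptional $\R$-divisor. If $F\cdot\Gamma\geq0$ for every curve $\Gamma$ contracted by $v$, then $F\leq0$.
\item Suppose that $X$ and $Y$ are terminal with nef canonical classes, and that $u:W\to X$, $v:W\to Y$ is a common resolution. Then $u$ and $v$ have the same exceptional divisors, and $u^*K_X\equiv v^*K_Y$.
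\item If $X$ admits a finite morphism to a compact K\"ahler manifold, then $X$ is K\"ahler.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) is the negativity lemma \cite[Lemma 1.3]{Wan21}, and (2) is its usual consequence, cf. \cite[Lemma 4.3]{Kol89}. For (3) see \cite[Chapter II, Proposition 1.3.1]{Var89}.
\end{proof}

\subsection{Twists of an Elliptic K3 Surface}\label{ss-k3}
Throughout the article $\pi:E\to\PP^1$ is the elliptic K3 surface with Weierstrass equation $y^2=x^3+a_4x+a_6$, where $a_4$ and $a_6$ are very general binary forms of degrees $8$ and $12$. It has the following properties.
\begin{enumerate}
\item[(E1)] The singular fibers are $24$ irreducible nodal curves. We denote their images by $\Delta\subset\PP^1$ and set $U:=\PP^1\setminus\Delta$.
\item[(E2)] The identity is the only automorphism of $\PP^1$ preserving the $j$-invariant of the fibers. Indeed, such an automorphism preserves the $8$ general points $a_4=0$.
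\item[(E3)] $E$ has Picard number $2$, so the zero section $O$ is the only section of $\pi$.
\end{enumerate}
We write $E(b)$ for the fiber over $b\in\PP^1$. Since $j$ is not constant, we have $\operatorname{End}E(b)=\Z$ for all but countably many $b\in U$. We call such $b$ \emph{non-CM}.

Let $E^\sharp\subset E$ be the complement of the $24$ nodes of the fibers. It is a group over $\PP^1$. Its sheaf of holomorphic sections $\cE$ acts on $E$ by translations. Since the fibers are integral, $\sigma\mapsto\OO_E(\sigma-O)$ identifies $\cE$ with the subsheaf of $R^1\pi_*\OO_E^*$ of classes of relative degree $0$. As $R^1\pi_*\OO_E\cong\OO_{\PP^1}(-2)$, there is an exact sequence
\[
0\longrightarrow R^1\pi_*\Z\longrightarrow\OO_{\PP^1}(-2)\xrightarrow{\ \exp\ }\cE\longrightarrow0.
\]
Set $\Sh:=H^1(\PP^1,\cE)$. Regluing $E$ by a cocycle of translations representing $a\in\Sh$ gives a surface $E_a\to\PP^1$. The smooth locus $E_a^\sharp$ of this morphism is the $E^\sharp$-torsor with class $a$. The following is due to Kodaira \cite{Kod63}; see also \cite[Chapter 11, \S5]{Huy16}.

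\begin{theorem}\label{t-kodaira}
With the above notation:
\begin{enumerate}
\item The map $\exp:H^1(\PP^1,\OO_{\PP^1}(-2))=H^2(E,\OO_E)\cong\C\to\Sh$ is surjective. Its kernel $\Pi$ is the image of $H^2(E,\Z)$.
\item Each $E_a$ is a K3 surface.
\item $E_a$ is projective if and only if it contains a non-vertical curve, and if and only if $a$ is torsion.
\end{enumerate}
\end{theorem}

By \cite{Siu83}, each $E_a$ is K\"ahler. Since $H^2(E,\R)\to H^2(E,\OO_E)$ is surjective, the finitely generated group $\Pi$ spans $\C$ over $\R$. Therefore the elements of $\C$ with torsion image in $\Sh$ form the countable dense subset $\Q\Pi$. Moreover, $\Sh$ contains $(\Z/N)^2$ for every $N\geq1$, and free abelian groups of every finite rank.

Finally, we recall the description of $E$ near $\delta\in\Delta$ as a Tate curve. There is a disc $D$ centered at $\delta$, with coordinate $q$, such that
\begin{equation}\label{e-tate}
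E|_D\cong V_1/\Z.
\end{equation}
Here $V_1$ is the part over $D$ of the toric surface, with torus coordinates $(z,q)$, whose fan consists of the cones over the segments $[k,k+1]\times\{1\}$, $k\in\Z$, and their faces. The group $\Z$ acts freely and properly discontinuously by $z\mapsto qz$. For $q\neq0$ the fiber is the group $\C^*/q^\Z$.

\section{Twisted fiber powers}\label{s-twist}
In this section we fix $g\geq2$. Let $R$ be the following set of linear forms on $\Z^g$:
\[
R:=\{x_i\;:\;1\leq i\leq g\}\cup\{x_i-x_j\;:\;1\leq i<j\leq g\}.
\]
The hyperplanes $r=k$, for $r\in R$ and $k\in\Z$, define a triangulation $\cT$ of $\R^g$. Its maximal cells are the integer translates of the simplices
\[
0\leq x_{i_1}\leq\dots\leq x_{i_g}\leq1,\qquad\{i_1,\dots,i_g\}=\{1,\dots,g\}.
\]
These are unimodular, and the vertex set of $\cT$ is $\Z^g$. Let $G\subset\GL_g(\Z)$ be the stabilizer of $\cT$. It acts faithfully on the finitely many vertices adjacent to $0$, so it is finite. For $g=2$ it is the group defined in the introduction.

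\subsection{The Construction}

\begin{definition}\label{d-X}
For $t=(t_1,\dots,t_g)\in\Sh^g=H^1(\PP^1,\cE^g)$, let
\[
P_t:=E_{t_1}^\sharp\times_{\PP^1}\dots\times_{\PP^1}E_{t_g}^\sharp
\]
be the torsor with class $t$. Each $r\in R$ induces a morphism of torsors $p_r:P_t\to E_{r(t)}^\sharp$. We define $X_t$ to be the normalization of the closure of the image of
\[
(p_r)_{r\in R}:P_t\longrightarrow\prod_{r\in R}E_{r(t)}.
\]
We denote the induced morphisms by $p_r:X_t\to E_{r(t)}$ and $f:X_t\to\PP^1$.
\end{definition}

A local section of $P_t$ identifies this construction, over an open subset of $\PP^1$, with the one for $t=0$, which is algebraic. In particular the closure above is an analytic subset. A local section $\sigma$ of $\cE^g$ acts on the factor $E_{r(t)}$ by the translation $r(\sigma)$. Hence translation by $\sigma$ extends from $P_t$ to an automorphism of $X_t$ over the domain of $\sigma$.

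\begin{lemma}\label{l-toric}
Let $D$ be as in \eqref{e-tate}, and let $V$ be the part over $D$ of the toric variety whose fan consists of the cones over the cells of $\cT\times\{1\}$. Then
\[
X_0|_D\cong V/\Z^g,
\]
where $m\in\Z^g$ acts by $(z_1,\dots,z_g)\mapsto(q^{m_1}z_1,\dots,q^{m_g}z_g)$.
\end{lemma}

\begin{proof}
The $g$-fold fiber power of $V_1$ over $D$ is the toric variety associated in the same way with the decomposition of $\R^g$ into unit cubes. As $\cT$ refines this decomposition, $V$ has a proper equivariant bimeromorphic morphism to this fiber power. Thus $\Z^g$ acts freely and properly discontinuously on $V$, and $V/\Z^g$ is normal and proper over $D$.

The cells of $\cT$ are exactly the intersections of inverse images, under the forms $r\in R$, of integers and of intervals $[k,k+1]$. Hence the monomials $z^r$ define a finite toric morphism $V\to\prod_{r\in R}V_1$. It descends to a morphism
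\[
V/\Z^g\longrightarrow\prod_{r\in R}E|_D,
\]
which agrees with $(p_r)_{r\in R}$ for $q\neq0$. This morphism is proper with countable fibers, so it is finite. It is bimeromorphic onto its image, and therefore it is the normalization of its image.
\end{proof}

\begin{proposition}\label{p-basic}
Let $t\in\Sh^g$. Then the following hold:
\begin{enumerate}
\item $X_t$ is a compact K\"ahler manifold of dimension $g+1$. The smooth locus of $f$ is $P_t$, and its complement has codimension $2$.
\item $K_{X_t}\cong f^*\OO_{\PP^1}(2g-2)$. In particular $\kappa(X_t)=1$, and $f$ is the Iitaka fibration.
\item There is a smooth proper family over $\C^g$ whose fiber over $\tau$ is $X_{\exp(\tau)}$.
\item $X_t$ is simply connected.
\item $X_t$ is projective if and only if $t$ is torsion.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Over $U$ we have $X_t=P_t$. Near a point of $\Delta$ we use Lemma \ref{l-toric}. Since $\cT$ is unimodular, $V$ is smooth and $q=0$ is a reduced normal crossings divisor. The smooth locus of $q$ is the union of the open orbit and the orbits attached to the vertices of $\cT$. Its quotient by $\Z^g$ is $P_0|_D$, and its complement has codimension $2$. Finally, $X_t$ is finite over a product of K3 surfaces, so it is K\"ahler by Lemma \ref{l-std}(3).

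(2) The sheaf of invariant differentials of $E^\sharp/\PP^1$ is $\OO_{\PP^1}(2)$. Invariant differentials are preserved by translations, so $\Omega^1_{P_t/\PP^1}\cong f^*\OO_{\PP^1}(2)^{\oplus g}$. This gives the formula on $P_t$, and hence on $X_t$ by (1).

(3) Let $U_0\subset U$ be a small disc with center $b_0$, and let $U_1:=\PP^1\setminus\{b_0\}$. This is a Stein cover, so a generator of $H^1(\PP^1,\OO_{\PP^1}(-2))$ is represented by a section $\xi$ on $U_0\cap U_1$. Glue $X_0|_{U_0}\times\C^g$ to $X_0|_{U_1}\times\C^g$ by the translation $(\exp(\tau_1\xi),\dots,\exp(\tau_g\xi))$. The result is the required family.

(4) By (3) and Theorem \ref{t-kodaira}(1) we may assume that $t=0$. The map $\pi_1(X_0|_U)\to\pi_1(X_0)$ is surjective. As $X_0|_U\to U$ is a fiber bundle with a section, its fundamental group is generated by loops in the zero section and loops in the $g$ factors of one fiber. The former become trivial in $X_0$, because the zero section extends to $\PP^1$. The latter lie in the images of the $g$ coordinate embeddings $E^\sharp\to P_0$. They become trivial because $E^\sharp$, a K3 surface minus finitely many points, is simply connected.

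(5) If $t$ is torsion, then $X_t$ is finite over a projective variety by Theorem \ref{t-kodaira}(3). Conversely, if $X_t$ is projective, then it contains a non-vertical curve. So does each $E_{t_i}$, and hence each $t_i$ is torsion.
\end{proof}

\subsection{Bimeromorphic Maps}
The next result determines all bimeromorphic maps between the manifolds $X_t$, and which of them are isomorphisms.

\begin{theorem}\label{t-bim}
Let $s,t\in\Sh^g$. Then the following hold:
\begin{enumerate}
\item Every bimeromorphic map $\phi:X_t\bir X_s$ restricts to an isomorphism $P_t\to P_s$ over $\PP^1$. There is a matrix $\gamma\in\GL_g(\Z)$, the \emph{linear part} of $\phi$, such that $\phi(z+\sigma)=\phi(z)+\gamma\sigma$ for all local sections $z$ of $P_t$ and $\sigma$ of $\cE^g$. In particular $s=\gamma t$.
\item If $s=\gamma t$ with $\gamma\in\GL_g(\Z)$, then there is a bimeromorphic map $X_t\bir X_s$ with linear part $\gamma$.
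\item A bimeromorphic map $X_t\bir X_s$ is an isomorphism if and only if its linear part lies in $G$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Since $\phi$ induces an isomorphism of canonical rings, it covers an automorphism $h$ of $\PP^1$ by Proposition \ref{p-basic}(2). Resolve the indeterminacy of $\phi$ by blowing up smooth centers in $X_t$. The fibers of this resolution are rationally chain connected. Over $U\cap h^{-1}(U)$, each of them maps into a fiber of $X_s\to\PP^1$ which is a complex torus, and hence maps to a point. Thus $\phi$ is holomorphic over $U\cap h^{-1}(U)$. The same argument applies to $\phi^{-1}$, and so
\[
E(b)^g\cong E(h(b))^g\qquad\text{for all }b\in U\cap h^{-1}(U).
\]
If $b$ is non-CM, then every elliptic curve through the origin of $E(b)^g$ is the image of an embedding $E(b)\to E(b)^g$ given by a primitive vector of $\Z^g$. Hence $E(h(b))\cong E(b)$ for all such $b$. By (E2), $h$ is the identity.

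So $\phi$ is an isomorphism of torus bundles over $U$. On the first homology of the fibers it induces an automorphism of the local system $\Lambda^{\oplus g}$, where $\Lambda_b=H_1(E(b),\Z)$. At a non-CM point this automorphism is given by a matrix $\gamma\in\GL_g(\Z)$. As $U$ is connected, it is given by $\gamma$ at every point. This proves the formula over $U$.

Now let $z$ be a section of $P_t$ over a small disc $D$ around $\delta\in\Delta$. Since $\phi$ is meromorphic and $f$ is proper, the section $\phi\circ z$ over $D\setminus\{\delta\}$ extends to a holomorphic section $z'$ of $X_s|_D\to D$. A morphism of manifolds is smooth along any section, so $z'$ is a section of $P_s$. Trivializing the two torsors by $z$ and $z'$, the map $\phi$ becomes $\gamma$ over $D\setminus\{\delta\}$. Therefore it extends to a $\gamma$-equivariant isomorphism $P_t|_D\to P_s|_D$. The existence of a global $\gamma$-equivariant isomorphism of torsors means precisely that $s=\gamma t$.

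(2) There is a $\gamma$-equivariant isomorphism $P_t\to P_s$. In suitable local trivializations it is the map $\gamma:P_0\to P_0$, which is a birational self-map of the projective variety $X_0$. Thus it defines a bimeromorphic map $X_t\bir X_s$.

(3) By the proof of (1) and Lemma \ref{l-toric}, we must decide when $\gamma$ extends to an automorphism of $V/\Z^g$. Let $V^*\subset V$ be the open subset $q\neq0$. The map $\gamma$ lifts to the corresponding monomial automorphism $\tilde\gamma$ of $V^*$. If $\gamma\in G$, then $\gamma$ preserves the fan. So $\tilde\gamma$ extends to an automorphism of $V$, which descends to $V/\Z^g$.

Conversely, suppose that $\gamma$ extends to an automorphism of $V/\Z^g$, and let $B\subset V$ be a small ball. The composite
\[
B\longrightarrow V/\Z^g\xrightarrow{\ \gamma\ }V/\Z^g
\]
lifts to the covering space $V$. As $B\cap V^*$ is connected, one of the lifts agrees with $\tilde\gamma$ on $B\cap V^*$. Hence $\tilde\gamma$, and similarly its inverse, extends to $V$. For $x\in\Z^g$ and an integer $k>0$, consider the limit in $V$ of the arc $(z,q)=(\zeta^x,\zeta^k)$ as $\zeta\to0$. Two such arcs have the same limit if and only if the corresponding points $x/k$ lie in the relative interior of the same cell of $\cT$. Since $\tilde\gamma$ sends the arc of $(x,k)$ to the arc of $(\gamma x,k)$, it follows that $\gamma$ preserves $\cT$.
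\end{proof}

\begin{corollary}\label{c-orbit}
The manifolds $X_s$ with $s\in\GL_g(\Z)\cdot t$ are smooth good minimal models of $X_t$. Their isomorphism classes correspond bijectively to the $G$-orbits in $\GL_g(\Z)\cdot t$. There are finitely many of them if and only if $t$ is torsion.
\end{corollary}

\begin{proof}
The first two statements follow from Proposition \ref{p-basic} and Theorem \ref{t-bim}. As $G$ is finite, it remains to see when $\GL_g(\Z)\cdot t$ is finite. If $Nt=0$ for some $N\geq1$, then $\gamma t$ depends only on $\gamma$ modulo $N$. If some $t_i$ is not torsion, choose $j\neq i$. Replacing $t_j$ by $t_j+kt_i$, for $k\in\Z$, gives infinitely many distinct points of the orbit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
Let $g:=n-\kappa\geq2$, and choose a non-torsion element $t\in\Sh^g$. Let $Z$ be a product of $\kappa-1$ curves of genus $2$, so that $Z$ is a point if $\kappa=1$. The manifolds $X_s\times Z$, for $s\in\GL_g(\Z)\cdot t$, are K\"ahler and bimeromorphic to each other. They have dimension $n$, Kodaira dimension $\kappa$ and base point free canonical bundle.

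Since $X_s$ is compact and simply connected, and $Z$ is covered by a polydisc, every morphism $X_s\to Z$ is constant. Therefore an isomorphism $X_s\times Z\to X_{s'}\times Z$ and its inverse both map fibers over $Z$ into fibers over $Z$, and so $X_s\cong X_{s'}$. We conclude by Corollary \ref{c-orbit}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-cone}]
There are infinitely many minimal models by Corollary \ref{c-orbit}. The linear part $\gamma$ of a bimeromorphic self-map of $X_t$ satisfies $\gamma t=t$, so $\gamma=1$ by linear independence. The map is therefore the translation by a global section of $\cE^2$, which is zero by (E3).
\end{proof}

\section{Minimal models in dimension three}\label{s-3fold}
From now on $g=2$. We label the forms in $R$ and generators of their kernels by
\[
r_1=x_1,\quad r_2=x_2,\quad r_3=x_1-x_2,\qquad n_1=(0,1),\quad n_2=(1,0),\quad n_3=(1,1),
\]
and we write $p_i:=p_{r_i}$. Note that $r_i(n_j)=\pm1$ for $i\neq j$. Up to translation $\cT$ has three edges, parallel to $n_1$, $n_2$ and $n_3$. By Lemma \ref{l-toric}, they define rational curves $C_{1,\delta},C_{2,\delta},C_{3,\delta}$ in the fiber of $X_t$ over $\delta\in\Delta$.

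The variety $Y_t=E_{t_1}\times_{\PP^1}E_{t_2}$ is K\"ahler, as it is a hypersurface in $E_{t_1}\times E_{t_2}$. Its singularities are $24$ nodes, one over each $\delta\in\Delta$, so it is terminal. The morphism $\nu=(p_1,p_2):X_t\to Y_t$ corresponds to subdividing each unit square along its diagonal. It is therefore a small resolution whose exceptional curves are the $C_{3,\delta}$. In particular $K_{Y_t}$ is the pullback of $\OO_{\PP^1}(2)$.

\subsection{Curves in the Singular Fibers}
Let $\alpha\in H^2(X_t,\R)$, $b\in U$ and $z\in f^{-1}(b)$. For $n\in\Z^2$, let $Q_\alpha(n)$ be the degree of the pullback of $\alpha$ by
\[
E(b)\longrightarrow X_t,\qquad y\longmapsto z+ny.
\]
This does not depend on $b$ or $z$. The restriction of $\alpha$ to $f^{-1}(b)$ is an alternating form on $\R^2\otimes H_1(E(b),\R)$, and
\[
Q_\alpha(n)=\alpha(n\otimes\lambda_1,\,n\otimes\lambda_2)
\]
for an oriented basis $\lambda_1,\lambda_2$ of $H_1(E(b),\Z)$. Thus $Q_\alpha$ is a quadratic form on $\R^2$. It is positive definite if $\alpha|_{f^{-1}(b)}$ is K\"ahler, because $n\otimes H_1(E(b),\R)$ is a complex line for every real $n\neq0$.

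\begin{lemma}\label{l-curves}
Let $\delta\in\Delta$. Then the following hold:
\begin{enumerate}
\item Every curve $\Gamma\subset f^{-1}(\delta)$ is homologous to $\sum_i a_iC_{i,\delta}$, where $a_i\geq0$ is the degree of $p_i|_\Gamma$ onto the nodal fiber of $E_{r_i(t)}$ over $\delta$.
\item For every $\alpha\in H^2(X_t,\R)$ we have
\[
Q_\alpha=\sum_{i=1}^3(\alpha\cdot C_{i,\delta})\,r_i^2.
\]
In particular $\alpha\cdot C_{i,\delta}$ is independent of $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The normalization $S$ of $f^{-1}(\delta)$ is the component of $\{q=0\}\subset V$ attached to the vertex $0$. It is the smooth toric surface with rays $\pm n_1,\pm n_2,\pm n_3$. The two boundary curves with rays $\pm n_i$ both map birationally onto $C_{i,\delta}$. The monomial $z^{r_i}$ defines a morphism $S\to\PP^1$ lifting $p_i$. It has degree $1$ on these two boundary curves and contracts the other four. Since the boundary curves generate $\operatorname{Pic}(S)$, this proves (1).

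Let $\{i,j,k\}=\{1,2,3\}$. The divisor of zeros of $z^{r_i}$ on $S$ is the sum of two boundary curves, lying over $C_{j,\delta}$ and $C_{k,\delta}$. Hence the fiber of $p_i$ over a smooth point of the nodal curve is homologous to $C_{j,\delta}+C_{k,\delta}$. Over the connected manifold $E^\sharp_{r_i(t)}$, the morphism $p_i$ is proper and equidimensional with generically reduced fibers. All of these fibers are therefore homologous. Over $U$ they are the curves $y\mapsto z+n_iy$, and so
\[
Q_\alpha(n_i)=\alpha\cdot C_{j,\delta}+\alpha\cdot C_{k,\delta}.
\]
A binary quadratic form is determined by its values at $n_1,n_2,n_3$, which proves the formula in (2). The last statement follows because $r_1^2,r_2^2,r_3^2$ are linearly independent.
\end{proof}

\subsection{Classification of the Minimal Models}\label{ss-class}

\begin{theorem}\label{t-class}
Let $Y$ be a terminal compact K\"ahler $3$-fold with $K_Y$ nef, and let $\psi:X_t\bir Y$ be a bimeromorphic map. Then there are $s\in\GL_2(\Z)\cdot t$ and a bimeromorphic map $\phi:X_t\bir X_s$ such that $\psi\circ\phi^{-1}$ is either an isomorphism, or the contraction $\nu:X_s\to Y_s$ followed by an isomorphism.
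\end{theorem}

\begin{proof}
Let $\omega$ be a K\"ahler class on $Y$, let $u:W\to X_t$ and $v:W\to Y$ resolve $\psi$, and set $\alpha:=u_*v^*\omega\in H^{1,1}(X_t,\R)$. For general $b\in U$, the restriction of $v^*\omega$ to the fiber of $W$ over $b$ is big. Its pushforward $\alpha|_{f^{-1}(b)}$ is a big class on a complex torus, and hence it is K\"ahler. Thus $Q_\alpha$ is positive definite.

\begin{claim}
We may assume that $Q_\alpha=c_1r_1^2+c_2r_2^2+c_3r_3^2$ with $c_1,c_2>0$ and $c_3\geq0$.
\end{claim}

\begin{proof}
For $\gamma\in\GL_2(\Z)$, Theorem \ref{t-bim} gives a bimeromorphic map $\phi:X_t\bir X_{\gamma t}$ with linear part $\gamma$, which is an isomorphism over $U$. Replacing $\psi$ by $\psi\circ\phi^{-1}$ replaces $Q_\alpha$ by $Q_\alpha\circ\gamma^{-1}$. By the reduction theory of positive definite binary forms, we may thus assume that
\[
Q_\alpha=d_1x_1^2-2c_3x_1x_2+d_2x_2^2,\qquad0\leq2c_3\leq d_1\leq d_2,\qquad d_1>0.
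\]
Now take $c_1:=d_1-c_3$ and $c_2:=d_2-c_3$.
\end{proof}

Since $X_t$ is smooth, the kernel of $u_*$ on $H^2(W,\R)$ is spanned by the exceptional divisors. So we may write
\[
u^*\alpha=v^*\omega+[F],
\]
where $F$ is a $u$-exceptional $\R$-divisor. As $-F$ is non-negative on the curves contracted by $u$, Lemma \ref{l-std}(1) gives $F\geq0$.

We next show that $\alpha\cdot\Gamma\geq0$ for every vertical curve $\Gamma\subset X_t$. If $\Gamma$ lies in a singular fiber, this follows from Lemma \ref{l-curves} and the claim. Otherwise $\Gamma$ lies in a torus. After translating $\Gamma$ in this torus, we may assume that it is not contained in the image of the exceptional locus of $u$, which has dimension at most $1$. If $\Gamma'\subset W$ is the strict transform, then $\alpha\cdot\Gamma=(v^*\omega+F)\cdot\Gamma'\geq0$.

By Lemma \ref{l-std}(2), $F$ is $v$-exceptional and $v^*K_Y\equiv u^*f^*\OO_{\PP^1}(2)$. Hence any curve $\Gamma\subset W$ contracted by $v$ is vertical, and satisfies
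\[
F\cdot\Gamma=\alpha\cdot u_*\Gamma\geq0.
\]
Lemma \ref{l-std}(1) now gives $F\leq0$, so $u^*\alpha=v^*\omega$. As $\omega$ is K\"ahler, $v$ contracts every curve contracted by $u$. By the rigidity lemma, $\psi$ is a morphism. It is small, and $\alpha=\psi^*\omega$.

The morphism $\psi$ contracts only finitely many curves. They are vertical, and they are exactly the curves of $\alpha$-degree $0$. None of them lies in a smooth fiber, since all of its translates would be contracted too. If $\Gamma$ lies in a singular fiber, then $\alpha\cdot\Gamma=\sum_ic_ia_i$ in the notation of Lemma \ref{l-curves}. The $a_i$ are not all zero, because $X_t$ is K\"ahler.

If $c_3>0$, then $\psi$ contracts no curve, so it is an isomorphism. If $c_3=0$, then $\psi$ contracts exactly the curves with $a_1=a_2=0$. These are the curves contracted by $\nu$, so $\psi$ is identified with $\nu$ by the rigidity lemma.
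\end{proof}

\begin{proof}[Proof of Theorem \ref{t-3fold}]
The first sentence is Proposition \ref{p-basic}. Part (1) follows from Theorems \ref{t-class} and \ref{t-bim}(2). Since the $Y_s$ are singular, (2) follows from (1) and Corollary \ref{c-orbit}.

If $t$ is torsion, then its orbit is finite, so there are finitely many minimal models by (1). Otherwise there are infinitely many by Corollary \ref{c-orbit}. By Proposition \ref{p-basic}(5), the first case occurs exactly when $X_t$ is projective, that is, over $(\Q\Pi)^2\subset\C^2$. This proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-count}]
Choose $t_1,t_2\in\Sh$ forming a basis of a subgroup $(\Z/N)^2$, and set $X^{(N)}:=X_t$. By Proposition \ref{p-basic}, these $3$-folds are projective, simply connected, of Kodaira dimension $1$, and diffeomorphic to $X_0$.

For $s\in\GL_2(\Z)\cdot t$ the manifold $X_s$ is projective. The image in $Y_s$ of a very ample divisor on $X_s$ is not $\Q$-Cartier, because $\nu$ is small and contracts a curve. So $Y_s$ is not a minimal model, and by Theorem \ref{t-3fold} we only have to count the $G$-orbits in $\GL_2(\Z)\cdot t$.

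This set is identified with the image of $\GL_2(\Z)$ in $\GL_2(\Z/N)$, which is the subgroup of matrices of determinant $\pm1$. Since $N\geq3$, it has order $2N^3\prod_{p\mid N}(1-p^{-2})$. By Minkowski's lemma the finite group $G$ injects into $\GL_2(\Z/N)$, so it acts freely. Dividing by $|G|=12$ gives the result.
\end{proof}

\subsection{Minimal Models Not Connected by Flops}\label{ss-flop}
To decide whether $Y_t$ is strongly $\Q$-factorial, we need to know the possible degrees of line bundles on the curves $C_{i,\delta}$.

\begin{proposition}\label{p-pic}
Let $L$ be a line bundle on $X_t$, and set $c_i:=L\cdot C_{i,\delta}$. Then $Mt=0$ in $\Sh^2$, where
\[
M:=\begin{pmatrix}c_1+c_3&-c_3\\-c_3&c_2+c_3\end{pmatrix}
\]
is the matrix of the quadratic form $Q_L=\sum_ic_ir_i^2$.
\end{proposition}

\begin{proof}
Let $e_1,e_2$ be the standard basis of $\Z^2$, and let $z$ be a section of $P_t$ over an open subset $B\subset\PP^1$. For $k=1,2$ consider the map
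\[
\iota_{z,k}:E^\sharp|_B\longrightarrow P_t,\qquad y\longmapsto z+e_ky.
\]
Its composite with $p_r$ is $y\mapsto p_r(z)+r(e_k)y$. Since $r(e_k)\in\{0,\pm1\}$, this composite extends holomorphically to $E|_B$ for every $r\in R$. As $E|_B$ is normal, $\iota_{z,k}$ therefore extends to a morphism $E|_B\to X_t$.

The line bundle $\iota_{z,k}^*L\otimes\OO_E(-Q_L(e_k)O)$ has relative degree $0$. It thus defines a section $\lambda_k(z)\in\cE(B)$. Set $\lambda(z):=(\lambda_1(z),\lambda_2(z))$. We claim that
\begin{equation}\label{e-equiv}
\lambda(z+\sigma)=\lambda(z)-M\sigma\qquad\text{for all }\sigma\in\cE(B)^2.
\end{equation}

By continuity it suffices to check this over a non-CM point $b$. Choose an origin in $f^{-1}(b)$ to identify it with $E(b)^2$. The N\'eron--Severi group of this surface has as a basis the classes of the line bundles $L_i:=r_i^*\OO_{E(b)}(O)$ for $i=1,2,3$, that is, the two axes and the diagonal. The quadratic form of $L_i$ is $r_i^2$. By Lemma \ref{l-curves}(2) we therefore have
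\[
L|_{f^{-1}(b)}\cong L_0\otimes L_1^{\otimes c_1}\otimes L_2^{\otimes c_2}\otimes L_3^{\otimes c_3},\qquad L_0\in\operatorname{Pic}^0(E(b)^2).
\]
The contribution of $L_0$ to $\lambda_k(z)$ does not depend on $z$, because $L_0$ is translation invariant. The contribution of $L_i$ is $-r_i(e_k)r_i(z)$. Indeed, if $r_i(e_k)=0$, then the pullback of $L_i$ is trivial, and otherwise it is the line bundle of the unique point $y$ with $r_i(z)+r_i(e_k)y=0$. Summing these contributions gives \eqref{e-equiv}.

Now choose sections $z_\mu$ of $P_t$ over an open cover of $\PP^1$. Up to a sign convention, the cocycle $z_\mu-z_{\mu'}$ represents $t$. By \eqref{e-equiv}, $M(z_\mu-z_{\mu'})=\lambda(z_{\mu'})-\lambda(z_\mu)$ is a coboundary. Hence $Mt=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-flop}]
Since $t_1$ and $t_2$ are linearly independent, Proposition \ref{p-pic} shows that every line bundle on $X_t$ has degree $0$ on every $C_{i,\delta}$. In particular, $\nu$ is not projective.

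Let $\mathcal F$ be a reflexive sheaf of rank $1$ on $Y_t$. As $X_t$ is smooth, $L:=(\nu^*\mathcal F)^{**}$ is a line bundle. It has degree $0$ on the exceptional curves $C_{3,\delta}\cong\PP^1$. Since $R^1\nu_*\OO_{X_t}=0$, the exponential sequence shows that $L$ is trivial in a neighborhood of each of these curves. So $\nu_*L$ is invertible. It agrees with $\mathcal F$ away from the nodes, and hence everywhere, because both sheaves are reflexive. Thus $Y_t$ is strongly $\Q$-factorial, and $X_t$ and $Y_t$ are both good minimal models.

It remains to show that a small bimeromorphic morphism $\mu:Y_t\to Z$ to a normal compact variety must be an isomorphism. Suppose that $\mu$ contracts a curve $\Gamma$. Since $t_1$ is not torsion, every curve in $E_{t_1}$ is vertical by Theorem \ref{t-kodaira}(3). So $\Gamma$ lies in a fiber of $Y_t\to\PP^1$, which is isomorphic to $E(b)\times E(b)$ for some $b$.

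There are infinitely many curves arbitrarily close to $\Gamma$. Indeed, if $\Gamma$ meets the product of the smooth loci of the two factors, we take its small translates. Otherwise $\Gamma$ is a fiber of one of the two projections of $E(b)\times E(b)$, and we take the nearby fibers. These curves are mapped by $\mu$ into a Stein neighborhood of the point $\mu(\Gamma)$, so they are contracted too. This is impossible, because a small morphism of compact $3$-folds contracts only finitely many curves.
\end{proof}

\begin{remark}\label{r-factorial}
We conclude with two comments.
\begin{enumerate}
\item The curves $C_{i,\delta}$ have degree $0$ on every line bundle, but positive degree on every K\"ahler class. Thus numerical equivalence with respect to line bundles differs from numerical equivalence with respect to $H^{1,1}_{\rm BC}$, even for curves contracted by a bimeromorphic morphism. The proofs of \cite[Lemma 2.15 and Theorem 1.4]{DHY23} use the following statement, quoted there from \cite[Lemma 2.32]{DH20}: if $Y$ is strongly $\Q$-factorial and klt, then every $(1,1)$ class on a resolution of $Y$ is the sum of a pullback from $Y$ and an exceptional $\R$-divisor. This fails for $Y_t$, since a K\"ahler class on $X_t$ is not a pullback from $Y_t$. Those arguments therefore need this property as a hypothesis, as it does not follow from strong $\Q$-factoriality.
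\item The failure of finiteness is independent of this issue, since it occurs among smooth models. These are in fact connected by flops. The matrix $\operatorname{diag}(1,-1)$ preserves the decomposition of $\R^2$ into unit squares and exchanges the two diagonal directions. It thus induces an isomorphism $Y_{(t_1,t_2)}\cong Y_{(t_1,-t_2)}$, and the corresponding map $X_{(t_1,t_2)}\bir X_{(t_1,-t_2)}$ is the simultaneous Atiyah flop of the $24$ curves $C_{3,\delta}$. Together with $G$, this matrix generates $\GL_2(\Z)$.
\end{enumerate}
\end{remark}

\end{document}
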